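\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\ve{\varepsilon}
\def\R{\mathbf R}
\def\N{\mathbb N}
\renewcommand{\S}{\mathbb S}
\newcommand{\gjms}{{\mathbf P}_n^{2s}}
\newcommand{\Q}{Q_n^{2s}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dv}{div}

\title[A sharp Liouville type result for GJMS equations]
{A sharp Liouville type result for fractional GJMS equations on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s<n/2$, $p=(n+2s)/(n-2s)$, and $1<\alpha\le p$. Non-negative solutions to
\[
\gjms(v)=\Q(\ve v+v^\alpha)\quad\text{on }\S^n
\]
are known to be constant if $\ve\ge0$ and $(\ve,\alpha)\ne(0,p)$. We replace $\ve\ge0$ by the optimal condition $\ve\ge-(p-\alpha)/(\alpha-1)$. This is done for all $s$ and $\alpha$ once $n$ exceeds an absolute constant, and in every dimension if $\alpha\ge1+2s/n$, $s\le1$, or $s=2$. The main tools are a shift of the solution by a constant and a two-point estimate which allows non-monotone nonlinearities. As an application, we remove the smallness of $\ve$ from the Liouville theorem for the Hang--Yang equation of any order.
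\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $0<s<n/2$. This paper concerns the range of $\ve\in\R$ for which the equation
\begin{equation}\label{main}
\gjms(v)=\Q(\ve v+v^\alpha)\quad\text{on }\S^n
\end{equation}
has only constant non-negative solutions. Throughout, we write
\[
a=\frac n2-s,\qquad b=\frac n2+s,\qquad p=\frac ba=\frac{n+2s}{n-2s}.
\]
The fractional GJMS operator $\gjms$ multiplies spherical harmonics of degree $l$ by $\Gamma(l+b)/\Gamma(l+a)$, and $\Q=\gjms(1)$. These definitions also make sense, with $\Q\neq0$, if $s>n/2$ and $s-n/2\notin\N$.

L\^e, Ng\^o, and Nguyen \cite{LNN}, extending \cite{CLS}, proved that non-negative smooth solutions to \eqref{main} are constant if $s\ge1$, $0<\alpha\le p$, $\ve\ge0$, and $(\ve,\alpha)\neq(0,p)$. The same range of $\ve$ appears, for $\alpha>1$ and $0<s<n/2$, in the work of Abreu, Barbosa, and Ramirez \cite{ABR1,ABR2}. The excluded pair is the conformally invariant case, which has non-constant solutions; see \cite{CLO,Li}.

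For $1<\alpha<p$, however, nothing happens to the constant solution at $\ve=0$. As $\ve$ decreases, its linearization first degenerates at
\[
\ve_*=-\frac{p-\alpha}{\alpha-1}.
\]
Rigidity down to $\ve_*$ is known for $s=1$ by Gidas and Spruck \cite{GS} and Bidaut-V\'eron and V\'eron \cite{BVV}. It is known for $s=1/2$ by Gu and Li \cite{GL}, who settled a conjecture of Guo and Wang. These proofs use integral identities for second order equations. For general $s$, the inequalities of Beckner \cite{Bec} and of Dolbeault and Zhang \cite{DZ} show that constants minimize the associated quotient if $\ve\ge\ve_*$, but they do not exclude other solutions. To our knowledge, rigidity down to $\ve_*$ has not been proved for any other order.

For an equation $\gjms(u)=\Q f(u)$, the method of moving spheres in integral form needs $f$ to be non-decreasing and $t^{-p}f(t)$ to be non-increasing. Both properties fail for \eqref{main} as soon as $\ve<0$. Our first result relaxes the former.

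\begin{theorem}\label{thm-f}
Let $s>0$ with $s-n/2\notin\N\cup\{0\}$. Let $u$ be a positive smooth solution to $\gjms(u)=\Q f(u)$ on $\S^n$, where $f$ is positive and $C^1$ on an interval $I\subset(0,\infty)$ containing the range of $u$. Assume that
\begin{enumerate}
\item either $|tf'(t)|<|p|f(t)$ for all but finitely many $t\in I$,
\item or $n>2s$, $s\in(0,1]\cup\{2\}$, and $tf'(t)<pf(t)$ for all but finitely many $t\in I$.
\end{enumerate}
Then $u$ is constant.
\end{theorem}

The new part is (1). Part (2) is essentially known: see \cite{BL} for $s=1$, \cite{ABR1} for $s<1$, and \cite{Vet,Case,LW} for the argument when $s=2$. We include its proof in the form we need. Our main result is the following.

\begin{theorem}\label{thm-main}
There is an absolute constant $n_0$ with the following property. Let $0<s<n/2$, $1<\alpha\le p$, $\ve\ge\ve_*$, and $(\ve,\alpha)\ne(0,p)$. Assume at least one of the conditions
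\begin{enumerate}
\item $\alpha\ge1+2s/n$ or, more generally, $\ve\ge-p$;
\item $s\le1$ or $s=2$;
\item $n\ge n_0$.
\end{enumerate}
Then every non-negative smooth solution to \eqref{main} is constant.

The threshold $\ve_*$ is optimal: whenever $0<s<n/2$ and $1<\alpha<p$, equation \eqref{main} has a non-constant positive smooth solution for each $\ve<\ve_*$ close enough to $\ve_*$.
\end{theorem}

Let us comment on this statement.
\begin{itemize}
\item The inequality $\ve_*\ge-p$ is equivalent to $\alpha\ge1+2s/n$, which explains the wording of (1). For example, for the sixth order equation on $\S^7$ with $\alpha=2$, the condition $\ve\ge0$ of \cite{LNN} becomes the optimal condition $\ve\ge-11$.
\item For $0<\alpha\le1$, solutions are constant for every $\ve\in\R$ by a short energy argument, given in section \ref{sec-shift}.
\item One case remains open, namely $n<n_0$, $1<s\ne2$, and $1<\alpha<1+2s/n$. There we reach $\ve\ge-p$, but in general not $\ve\geq\ve_*$. The constant $n_0$ is effective but large, and we have not computed it.
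\end{itemize}

The proof starts from the fact that $\gjms/\Q$ fixes constants, so that $u=v+m$ solves an equation of the same type. For $m=p/\alpha-1$, the new nonlinearity makes $t^{-p}f(t)$ decreasing in the whole range $\ve\ge\ve_*$. It is not monotone, and this is where Theorem \ref{thm-f} enters. To prove that theorem we use the kernel identity behind the method of moving spheres \cite{Li}, but for all spheres of one radius at once. The outcome is a contraction property for a modulus of continuity, in which the sign of $f'$ plays no role. The link between moving spheres and bounds for $|\nabla\log u|$ goes back at least to \cite{LL}, and the use of an extremal modulus of continuity is familiar from \cite{AC}. Condition (3) needs two further arguments, one pointwise and one spectral.

Finally, Theorem \ref{thm-f} applies to the equation with negative exponent that motivated \cite{LNN}.

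\begin{theorem}\label{thm-HY}
Let $s>n/2$ with $s-n/2\notin\N$, let $0<\alpha\le(2s+n)/(2s-n)$, and let $\ve>0$. Then every positive smooth solution to $\gjms(v)=\Q(\ve v+v^{-\alpha})$ on $\S^n$ is constant.
\end{theorem}

For small $\ve$, this was conjectured for the Paneitz operator on $\S^3$ by Hang and Yang \cite{HY}, proved by Zhang \cite{Zh}, and extended to odd $n$ and integer $s$ by Hyder and Ng\^o \cite{HN}. Li and Wei \cite{LW} obtained the optimal range of $\ve$ for the Paneitz operator.

The paper is arranged as follows.

\tableofcontents

\section{From the integral equation to a two-point estimate: proof of Theorem \ref{thm-f}}

Integrals, norms $\|\cdot\|_r$, and the product $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure on $\S^n\subset\R^{n+1}$, and $|x-y|$ is the Euclidean distance. The operator $P=\gjms/\Q$ has eigenvalues $P(l)=(b)_l/(a)_l$, where $(a)_l=a(a+1)\cdots(a+l-1)$. By the Funk--Hecke formula, its inverse is
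\[
Kh(x)=c_{n,s}\int|x-z|^{-2a}h(z)\,dz,
\]
with $c_{n,s}>0$ fixed by $K1=1$. See \cite{Bec} for $a>0$; the case $a<0$ follows by analyticity in $a$.

For $\kappa\ge0$, put
\[
\sigma_\kappa(x,y)=2\arsinh\frac{\kappa|x-y|}2 .
\]
By concavity, $\theta\sigma_\kappa\le\sigma_{\theta\kappa}$ for $0\le\theta\le1$. For a function $\phi$ on $\S^n$, let
\begin{equation}\label{bracket}
[\phi]=\sup_{x\ne y}\frac{2\sinh(|\phi(x)-\phi(y)|/2)}{|x-y|}.
\end{equation}
This is the least $\kappa$ such that $|\phi(x)-\phi(y)|\le\sigma_\kappa(x,y)$ for all $x,y$. If $\phi$ is smooth, then $|\nabla\phi|\le[\phi]<\infty$.

The modulus $\sigma_\kappa$ comes from inversions. Fix $\kappa>0$. For $q\in\R^{n+1}$ with $|q|^2=1+\kappa^{-2}$ and $x\in\S^n$, set
\[
J(x)=\frac1{\kappa^2|x-q|^2},\qquad x^*=q+J(x)(x-q),\qquad \tau(x)=2\kappa(1-x\cdot q),
\]
and let $\Sigma=\{x\in\S^n:\tau(x)>0\}$. Then $1/J=1+\kappa\tau$, and $x^*$ is the second point where the line through $q$ and $x$ meets $\S^n$. The involution $x\mapsto x^*$ has Jacobian $J^n$ on $\S^n$. It fixes $\partial\Sigma$ and exchanges its two sides. The usual distance identities for an inversion give $J(x^*)=1/J(x)$ and
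\begin{equation}\label{dist}
\frac{|x-z^*|^2}{J(z)}=\frac{|x^*-z|^2}{J(x)}=|x-z|^2+\tau(x)\tau(z)=:D(x,z).
\end{equation}
For $x\in\Sigma$ we have $\kappa|x-x^*|=J(x)^{-1/2}-J(x)^{1/2}$, so that
\begin{equation}\label{sigmaJ}
\sigma_\kappa(x,x^*)=-\log J(x)\le\kappa\tau(x).
\end{equation}
Moreover, \emph{every} ordered pair $(x,y)$ of distinct points equals $(x,x^*)$, with $x\in\Sigma$, for some $q$. Indeed, follow the ray from $x$ through $y$ until $|q|^2=1+\kappa^{-2}$.

\begin{lemma}\label{lem-W}
Let $h$ be continuous, $u=Kh$, and
\[
W(x)=u(x)-J(x)^au(x^*),\qquad F(x)=h(x)-J(x)^bh(x^*).
\]
Then $W=KF$ and, for $x\in\Sigma$,
\begin{equation}\label{fold}
W(x)=c_{n,s}\int_\Sigma\big(|x-z|^{-2a}-D(x,z)^{-a}\big)F(z)\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $z=y^*$ and using \eqref{dist} and $a+b=n$, we get
\[
\int|x-z|^{-2a}J(z)^bh(z^*)\,dz=\int|x-y^*|^{-2a}J(y)^ah(y)\,dy=J(x)^a\int|x^*-y|^{-2a}h(y)\,dy.
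\]
Thus $W=KF$. Since $F(z^*)=-J(z)^{-b}F(z)$, the same substitution on $\S^n\setminus\Sigma$ gives \eqref{fold}.
\end{proof}

\begin{proposition}\label{prop-two}
Let $\kappa>0$, and let $h>0$ satisfy
\begin{equation}\label{hyp}
|\log h(x)-\log h(y)|\le b\,\sigma_\kappa(x,y)\quad\text{for all }x\ne y.
\end{equation}
Then $\phi=a^{-1}\log Kh$ satisfies $[\phi]\le\kappa$. If \eqref{hyp} is strict for all $x\ne y$, then $[\phi]<\kappa$.
\end{proposition}

\begin{proof}
The constants $c_i>0$ below are independent of $q$, $x$, and $z$. By \eqref{sigmaJ} and \eqref{hyp}, we have $F\ge0$ in $\Sigma$. As $D$ is bounded and $a+|a|+1>0$, for $x,z\in\Sigma$ we have
\[
\frac{|x-z|^{-2a}-D^{-a}}a=\int_{|x-z|^2}^{D}t^{|a|}\,t^{-a-|a|-1}dt\ge c_1\tau(x)\tau(z)|x-z|^{2|a|}.
\]
Hence \eqref{sigmaJ} and \eqref{fold} give, for $x\in\Sigma$,
\begin{equation}\label{hopf}
\int_{\phi(x^*)-\sigma_\kappa(x,x^*)}^{\phi(x)}e^{at}dt=\frac{W(x)}a\ge c_2\tau(x)\int\tau(z)_+|x-z|^{2|a|}F(z)\,dz\ge0.
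\end{equation}
Thus $\phi(x^*)-\phi(x)\le\sigma_\kappa(x,x^*)$. Every pair of distinct points arises in this way, so $[\phi]\le\kappa$.

If \eqref{hyp} is strict, then $F>0$ in $\Sigma$ for each $q$. The last integral in \eqref{hopf} is then a positive continuous function of $(q,x)$ on the compact set $\{|q|^2=1+\kappa^{-2}\}\times\S^n$. The limits of the first integral are bounded. Hence, for some $\delta\in(0,1)$,
\[
\phi(x)-\phi(x^*)+\sigma_\kappa(x,x^*)\ge c_3\tau(x)\ge\delta\sigma_\kappa(x,x^*)
\]
for all $q$ and all $x\in\Sigma$. Therefore $[\phi]\le(1-\delta)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-f}]
Suppose that $u$ is not constant. Put $h=f(u)$, $\phi=a^{-1}\log u$, and $\kappa=[\phi]\in(0,\infty)$.

\smallskip\noindent\textbf{Condition (1).} If $u(x)\ne u(y)$, then
\[
|\log h(x)-\log h(y)|<|p|\,|\log u(x)-\log u(y)|\le b\,\sigma_\kappa(x,y).
\]
So \eqref{hyp} is strict for all $x\neq y$. Proposition \ref{prop-two} gives $[\phi]<\kappa$, a contradiction.

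\smallskip\noindent\textbf{Condition (2) with $s<1$.} Now $t^{-p}f(t)$ is strictly decreasing. For smooth $w$ we have the Pavlov--Samko formula (see \cite[Section 1]{ABR2})
\begin{equation}\label{PS}
Pw(x)=w(x)+C\ \mathrm{p.v.}\!\int\frac{w(x)-w(z)}{|x-z|^{2b}}\,dz,\qquad C=C(n,s)>0.
\end{equation}
For each $q$ we have $PW=F$, $W\ge0$ in $\Sigma$, and $W(z^*)=-J(z)^{-a}W(z)$.

Assume first that the supremum in \eqref{bracket} is attained. Then $W(x_0)=0$ for some $q$ and some $x_0\in\Sigma$. By \eqref{PS} and \eqref{dist},
\[
F(x_0)=-C\int_\Sigma\big(|x_0-z|^{-2b}-D(x_0,z)^{-b}\big)W(z)\,dz\le0.
\]
But $u(x_0)=J(x_0)^au(x_0^*)<u(x_0^*)$, so the monotonicity of $t^{-p}f(t)$ gives $F(x_0)>0$.

Hence the supremum is not attained. Then $W\tau>0$ off $\partial\Sigma$ for every $q$. Also, a maximizing sequence of pairs collapses to a point $x_0$ at which $\nabla\phi(x_0)=\kappa e$ with $|e|=1$. Take $q=x_0+e/\kappa$, and write $r=|z-x_0|$. Then $\tau(z)=\kappa r^2-2z\cdot e$ and $\partial_eJ(x_0)=2\kappa$. The inversion fixes $x_0$ and reverses $e$. Thus, at $x_0$,
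\[
W=F=0,\qquad\partial_eW=0,\qquad\partial_eF=2a\kappa\big(uf'(u)-pf(u)\big)\le0.
\]
The function $W/\tau$ extends smoothly to $\S^n$, is non-negative, and vanishes at $x_0$. So $W=O(r^3)$. The rotation field $Y(z)=(z\cdot x_0)e-(z\cdot e)x_0$ commutes with $P$, and $Y(r^2)=2z\cdot e$. By \eqref{PS} and an integration by parts,
\[
\partial_eF(x_0)=-C\int(YW)\,r^{-2b}=bC\int W(\tau-\kappa r^2)\,r^{-2b-2}=bC\int W\tau\,r^{-2b-2}>0.
\]
The last equality uses $C\int Wr^{-2b}=-F(x_0)=0$. This is again a contradiction.

\smallskip\noindent\textbf{Condition (2) with $s\in\{1,2\}$.} The function $u^{-p}Pu=u^{-p}f(u)$ is a strictly decreasing $C^1$ function of $\psi=u^{1/a}$. So the scalar product of their gradients is non-positive and does not vanish identically. This contradicts Lemma \ref{lem-obata} in Appendix \ref{apd-obata}.
\end{proof}

\section{Classification of solutions via a shift: proof of Theorem \ref{thm-main}}
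\label{sec-shift}

Let $v\not\equiv0$ be a non-negative smooth solution to \eqref{main}. Integration gives $(1-\ve)\int v=\int v^\alpha$, so $\lambda:=1-\ve>0$. If $\alpha=1$, then $\ve=0$ and $Pv=v$, so $v$ is constant. Otherwise put $\eta=\alpha-1$ and replace $v$ by $\lambda^{-1/\eta}v$. The equation becomes
\begin{equation}\label{norm}
Pv=v+\lambda(v^\alpha-v).
\end{equation}
If $0<\alpha<1$, then $\langle v,(P-1)v\rangle=\lambda\int(v^\alpha-v)(v-1)\le0$, and $v$ is constant again.

From now on $1<\alpha\le p$. The condition $\ve\ge\ve_*$ reads $\lambda\eta\le p-1$. We set
\begin{equation}\label{shift}
m=\frac p\alpha-1,\qquad u=v+m,\qquad f(m+t)=m+t+\lambda(t^\alpha-t)\quad(t\ge0).
\end{equation}
Then $Pu=f(u)$.

\begin{lemma}\label{lem-shift}
Let $1<\alpha<p$ and $\ve_*\le\ve<1$. Then $f>0$ on $[m,\infty)$, and $yf'(y)<pf(y)$ for $m\le y\ne m+1$. If moreover $\ve\ge-p$, then $yf'(y)>-pf(y)$ for $y>m$.
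\end{lemma}

\begin{proof}
Write $y=m+t$. We have
\[
f(y)=y+\lambda t(t^\eta-1),\qquad f'(y)=1+\lambda\eta+\lambda\alpha(t^\eta-1),\qquad pt-\alpha y=(p-\alpha)(t-1).
\]
Therefore
\[
pf(y)-yf'(y)=(p-1-\lambda\eta)\,y+\lambda(p-\alpha)(t-1)(t^\eta-1),
\]
which is positive for $t\ne1$. So $y^{-p}f(y)$ is decreasing. It is positive for large $y$, hence everywhere.

The last claim is clear if $\ve\ge0$, because then $f'\ge0$. Let $-p\le\ve<0$ and $t>0$. Note that $|\ve|=\lambda-1$ and $|\ve|\eta\le p-\alpha=\alpha m$. The number $k=\lambda\max\{1,\eta\}-1$ is at most $p$. So it suffices to prove the positivity of
\[
G:=kf(y)+yf'(y)=(k-|\ve|)m-(k+1)|\ve|t+\lambda(k+\alpha)t^\alpha+\lambda\alpha mt^\eta.
\]
If $\eta\le1$, then $G>\lambda|\ve|(t^\alpha+\eta t^\eta-t)$. This is non-negative, since $t\le(1-\eta)t^\alpha+\eta t^\eta$ by the AM--GM inequality. If $\eta>1$, then
\[
G>\lambda|\ve|\eta\Big(\frac{\eta-1}{\eta+1}-t+t^\eta\Big).
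\]
This is non-negative too, since $\max_t(t-t^\eta)=\frac{\eta-1}\eta\,\eta^{-1/(\eta-1)}$ and $\frac{\log\eta}{\eta-1}\ge\frac1\eta\ge\log\frac{\eta+1}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} under (1) or (2)]
If $\alpha<p$, combine Lemma \ref{lem-shift} with the corresponding part of Theorem \ref{thm-f}. If $\alpha=p$, then $\ve>0$, $m=0$, and $f(t)=\ve t+\lambda t^p$. In this case $v=Kf(v)>0$, and $0<tf'<pf$ on $(0,\infty)$. So Theorem \ref{thm-f}(1) applies.
\end{proof}

\begin{proof}[Proof of the optimality of $\ve_*$]
Let $1<\alpha<p$ and $\lambda_*=(p-1)/\eta$. Consider the smooth map
\[
\Phi(\lambda,v)=v-K\big(v+\lambda(v^\alpha-v)\big)
\]
for $v$ near $1$ in the space of continuous functions of $x_{n+1}$. We have $\Phi(\lambda,1)=0$, and $\Phi_v(\lambda_*,1)=1-pK$ is Fredholm of index zero. Its kernel is spanned by $x_{n+1}$, and its range is orthogonal to $x_{n+1}$. Also $\Phi_{\lambda v}(\lambda_*,1)x_{n+1}=-(\eta/p)x_{n+1}$ is not in the range.

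These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}. It gives a continuous curve of solutions $(\lambda_t,v_t)$ with $\lambda_0=\lambda_*$ and $v_t=1+tx_{n+1}+o(t)$. For small $t\ne0$, the function $v_t$ is positive and non-constant, and it is smooth by elliptic regularity. Moreover, $f'$ is close to $p$, hence positive, on the range of $v_t+m$. If $\lambda_t\le\lambda_*$, then Lemma \ref{lem-shift} and Theorem \ref{thm-f}(1) would make $v_t$ constant. Hence $\lambda_t>\lambda_*$, and these values cover an interval with left endpoint $\lambda_*$.
\end{proof}

\section{Small exponents in high dimensions: end of the proof of Theorem \ref{thm-main}}

It remains to treat condition (3). By the cases already proved, we may assume that $v\not\equiv0$ is a non-negative smooth solution to \eqref{norm} with
\begin{equation}\label{rest}
s>1,\qquad \ve<0,\qquad \lambda\eta\le\rho:=p-1,\qquad 0<\eta<\frac{2s}n=\frac\rho{\rho+2}.
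\end{equation}
In particular, $\alpha<2$. We prove two statements.

\begin{proposition}\label{prop-low}
If \eqref{rest} holds and $n\ge8s\log(100n)$, then $v$ is constant.
\end{proposition}

\begin{proposition}\label{prop-high}
There is an absolute constant $C_0$ such that, if \eqref{rest} holds and $n\min\{1,\rho\}^3\ge C_0$, then $v$ is constant.
\end{proposition}

These complete the proof of Theorem \ref{thm-main}. Indeed, if $n<8s\log(100n)$, then $\rho>4s/n>1/(2\log(100n))$. So Proposition \ref{prop-high} applies once $n$ exceeds an absolute constant.

\begin{proof}[Proof of Proposition \ref{prop-low}]
We keep the notation \eqref{shift}. The idea is that $f$ decreases only where $v$ is tiny, and there $\nabla v$ is small because $v\geq0$.

\smallskip\noindent\textbf{The region where $f$ decreases.} Define $t_0$ by $t_0^\eta=|\ve|/(\lambda\alpha)$, so that
\[
f'(m+t)=|\ve|\big((t/t_0)^\eta-1\big).
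\]
Since $t_0^\eta\le1-1/\lambda\le e^{-1/\lambda}$, we have $t_0\le e^{-1/\rho}$. Also $\rho/2\le m\le\rho$, and $1/\rho=n/(4s)-1/2\ge2\log(100n)-1/2$. It follows that
\[
\sqrt{t_0}\le\frac1{64n},\qquad t_0\le\frac2n\le m\le\frac1{10}.
\]
For $0<t<t_0$ we have $|f'(m+t)|\le|\ve|\eta\log(t_0/t)\le2m\sqrt{t_0/t}$. Hence $f(m+t)\ge m-4mt_0\ge m/2$, and
\begin{equation}\label{bad}
|(\log f)'(m+t)|\le4\sqrt{t_0/t}\quad\text{for }0<t<t_0.
\end{equation}

If $\min v\ge t_0$, then Lemma \ref{lem-shift} and Theorem \ref{thm-f}(1) show that $v$ is constant. So suppose that $\min v<t_0$. As $\int(v^\alpha-v)=0$, we have $\max v\ge1$. Put
\[
h=f(u),\qquad\phi=a^{-1}\log u,\qquad\kappa=[b^{-1}\log h]\in(0,\infty).
\]
Then $|\nabla h|\le b\kappa h$, and $[\phi]\le\kappa$ by Proposition \ref{prop-two}. In particular,
\[
1\le\log\frac{1+m}{2m}\le\log\frac{\max u}{\min u}\le2a\kappa\le n\kappa.
\]

\smallskip\noindent\textbf{Estimate of the Hessian.} Fix $x$, and view $r=|x-z|$ as a function of $z$. From $|\nabla r|^2=1-r^2/4$ and $\Delta r^2=n(2-r^2)$ we get
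\[
\dv(r^{-2a}\nabla r)=(2s-1)r^{-2a-1}-\tfrac14(2n-1-2a)r^{1-2a}\ge r^{-2a-1}-nr^{-2a}.
\]
Multiply by $h$ and integrate by parts, which is legitimate because $2a+1<n$. This gives
\[
\int r^{-2a-1}h\le(n+b\kappa)\int r^{-2a}h\le2n^2\kappa\int r^{-2a}h.
\]
Let $e$ be a unit tangent vector at $x$, and let $Y(z)=(z\cdot x)e-(z\cdot e)x$. Then $|Y|\le1$ and $Yu=K(Yh)$, so
\[
\nabla^2u(e,e)=Y^2u(x)\le2ab\kappa\,c_{n,s}\int r^{-2a-1}h\le n^4\kappa^2u(x).
\]
Thus the non-negative function $\log(u/m)$ has Hessian at most $n^4\kappa^2$. Taylor's formula along great circles (Glaeser's inequality) yields
\[
|\nabla\log u|^2\le2n^4\kappa^2\log(u/m)\le2n^4\kappa^2v/m.
\]
Where $v\le t_0$ we have $u\le2m$, and therefore $|\nabla v|\le n^2\kappa\sqrt v$.

\smallskip\noindent\textbf{Conclusion.} Let $\chi=\log f(m+\min\{v,t_0\})$. By \eqref{bad} and the last estimate, $|\nabla\chi|\le4n^2\kappa\sqrt{t_0}$ almost everywhere, and the oscillation of $\chi$ is at most $8t_0$. Since $\min\{\kappa|x-y|,1\}\le2\sigma_\kappa(x,y)$, we obtain
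\[
|\chi(x)-\chi(y)|\le8n^2\sqrt{t_0}\min\{\kappa|x-y|,1\}\le\frac b2\sigma_\kappa(x,y).
\]
Now $\log h-\chi$ is a non-decreasing function of $v$. Together with Lemma \ref{lem-shift}, this shows that whenever $v(x)<v(y)$,
\begin{equation}\label{both}
-\frac12\sigma_\kappa(x,y)\le\frac{\log h(y)-\log h(x)}b<\phi(y)-\phi(x).
\end{equation}
So \eqref{hyp} is strict, and $[\phi]<\kappa$ by Proposition \ref{prop-two}. But then \eqref{both} gives $\kappa\le\max\{\kappa/2,[\phi]\}<\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-high}]
Here $c$ and $C$ denote positive absolute constants. Put
\[
\Lambda=\frac{P-1}{p-1},\qquad L(t)=\frac{t^\eta-1}\eta\ge\log t,\qquad\theta=\frac{\lambda\eta}\rho\in(0,1].
\]
Then \eqref{norm} reads $\Lambda v=\theta\,vL(v)$. Summing the differences $P(j+1)-P(j)$ gives the eigenvalues
\begin{equation}\label{Lambda}
\Lambda(l)=\sum_{j=0}^{l-1}\frac{(b)_j}{(a+1)_j},
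\end{equation}
which are non-decreasing in $s$. We use the parameters
\begin{equation}\label{param}
m_0=\rho e^{-1-1/\rho},\qquad\delta=\min\Big\{1,\frac{\rho^2}{900}\Big\},\qquad\gamma=\alpha-\frac{1-\delta}{1+m_0}=\eta+\frac{m_0+\delta}{1+m_0}.
\end{equation}
Note that $\max\{\eta,\delta\}\le\gamma\le2$. Let $s'\in(0,n/2)$ be the order with critical exponent $p'=1+2\gamma$, and let $a',b',P',\Lambda'$ be the associated objects.

Write $v=1-d+v_1+w$, where $d=1-\int v$, $v_l$ is the component of $v$ of degree $l$, and $w=\sum_{l\ge2}v_l$.

\smallskip\noindent\textbf{The modes of degree $0$ and $1$.} Since $\int vL(v)=0$, we have $\int v^\alpha=1-d$ and $\int v\log v\le0$. Thus
\[
d\ge\int(v\log v-v+1)\ge0.
\]
The last integrand is non-negative, and it exceeds $1/4$ where $v<1/8$. So that set has measure at most $4d$, and $\tilde v=\max\{v,1/8\}$ satisfies
\begin{equation}\label{trunc}
\int\tilde v^\alpha\le1-\frac d2.
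\end{equation}
The odd moments of $v_1$ vanish, and $\int v_1^{2j}\le(2j-1)!!\,\|v_1\|_2^{2j}$. Hence $\log\int e^{v_1}\le\|v_1\|_2^2/2$. By Jensen's inequality,
\[
\|v_1\|_2^2=\int vv_1\le\int v\log\frac v{1-d}+(1-d)\log\int e^{v_1}\le d+\frac12\|v_1\|_2^2.
\]
Therefore
\begin{equation}\label{v1}
\|v_1\|_2^2\le2d,\qquad\int v_1^4\le6d\|v_1\|_2^2.
\end{equation}

\smallskip\noindent\textbf{Two weighted inequalities.} Let $\Xi:\S^n\to\R^{n+1}$ be smooth, and let operators act on it componentwise. We claim that
\begin{align}
\int L(\tilde v)|\Xi|^2&\le2\langle\Xi,\Lambda'\Xi\rangle-\frac d4\|\Xi\|_2^2,\label{w1}\\
\theta\int\frac{vL(v)}{v+m_0}|\Xi|^2&\le\langle\Xi,\Lambda\Xi\rangle.\label{w2}
\end{align}

The sharp Sobolev inequality \cite{Lieb,Bec} states that $\|\xi\|_{p+1}^2\le\langle\xi,P\xi\rangle$ for all smooth $\xi$ and every order in $(0,n/2)$. Apply it to the components of $\Xi$, with the order whose critical exponent is $1+2\eta\le p'$. By Minkowski's inequality and \eqref{Lambda},
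\[
\|\Xi\|_{2\alpha}^2\le\|\Xi\|_2^2+2\eta\langle\Xi,\Lambda'\Xi\rangle.
\]
By H\"older's inequality and \eqref{trunc},
\[
\int\tilde v^\eta|\Xi|^2\le(1-d/2)^{\eta/\alpha}\|\Xi\|_{2\alpha}^2\le(1-\eta d/4)\|\Xi\|_{2\alpha}^2.
\]
These two estimates give \eqref{w1}.

For \eqref{w2}, the choice of $m_0$ ensures that
\begin{equation}\label{m0}
m_0+t+\rho\,tL(t)\ge m_0+t+\rho\,t\log t\ge0\quad\text{for }t\ge0.
\end{equation}
Let $U=v+m_0$ and $V=PU/U=1+\rho\theta\,vL(v)/U$. Then $V\ge0$ by \eqref{m0}, and $K(VU)=U$. We use the Schur test. The kernel of $K$ is positive and symmetric, and
\[
2\xi(x)\xi(z)\le\xi(x)^2\frac{U(z)}{U(x)}+\xi(z)^2\frac{U(x)}{U(z)}.
\]
Hence $\langle V\xi,K(V\xi)\rangle\le\int V\xi^2$. By the Cauchy--Schwarz inequality,
\[
\Big(\int V\xi^2\Big)^2\le\langle\xi,P\xi\rangle\langle V\xi,K(V\xi)\rangle\le\langle\xi,P\xi\rangle\int V\xi^2.
\]
So $\int V\xi^2\le\langle\xi,P\xi\rangle$, which gives \eqref{w2}.

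\smallskip\noindent\textbf{Testing the equation.} Define
\[
\Theta(t)=(1-\delta)\frac{tL(t)}{t+m_0}+\gamma L(\max\{t,1/8\}).
\]
Since $L(t)$ has the sign of $\frac t{t+m_0}-\frac1{1+m_0}$, we have $\Theta\ge\alpha L$. Multiply $\Lambda v=\theta vL(v)$ by $-\Delta v$ and integrate. As $(tL)'=1+\alpha L$ and $\theta\le1$, we get
\begin{equation}\label{test}
\sum_{l\ge2}(\Lambda(l)-1)\|\nabla v_l\|_2^2\le\theta\int\Theta(v)|\nabla v|^2.
\end{equation}
Choose $\Xi(x)=\nabla v(x)+v_1(x)x$. Then $|\Xi|^2=|\nabla v|^2+v_1^2$, and $\Xi-\nabla w$ is a constant vector. The operator $T=(1-\delta)\Lambda+P'-1$ annihilates constants. So \eqref{w1} and \eqref{w2}, with $2\gamma\Lambda'=P'-1$, give
\[
\theta\int\Theta(v)|\nabla v|^2\le\langle\nabla w,T\nabla w\rangle-\frac{\theta\delta d}4\|\Xi\|_2^2-\theta\int\Theta(v)v_1^2.
\]
For $C_0$ large, Lemma \ref{lem-spec} in Appendix \ref{apd-spec} applies. It says that the left side of \eqref{test} is at least $\langle\nabla w,T\nabla w\rangle+c\delta\|\nabla w\|_2^2$. Since $\|\nabla w\|_2^2\ge n\|w\|_2^2$, $\|\Xi\|_2^2\ge n\|v_1\|_2^2$, and $\theta\le1$, we conclude that
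\begin{equation}\label{key}
c\,n\delta\big(\|w\|_2^2+d\|v_1\|_2^2\big)\le-\int\Theta(v)v_1^2.
\end{equation}

\smallskip\noindent\textbf{Conclusion.} We have $\Theta(1)=0$, $\Theta'(1)=\alpha$, and $|\Theta''|\le C$ on $[1/2,3/2]$. By \eqref{m0}, also $\Theta\ge-C(1+1/\rho)$ on $[0,\infty)$. It follows that, for all $t\ge0$ and $y\in\R$,
\[
\Theta(t)\ge\alpha y-C(1+1/\rho)M,\qquad\text{where }M=y^2+|t-1-y|.
\]
Indeed, if $|t-1|\le1/2$, then $(t-1)^2\le M$ and we use Taylor's formula. Otherwise $M\ge1/4$ and $|y|\le2M$.

Take $t=v$ and $y=v_1$, so that $t-1-y=w-d$. Using $\int v_1^3=0$ and \eqref{v1}, we find
\[
-\int\Theta(v)v_1^2\le C(1+1/\rho)\big(\|w\|_2^2+d\|v_1\|_2^2\big).
\]
If $C_0$ is large, then $c\,n\delta>C(1+1/\rho)$. So \eqref{key} forces $w=0$ and $d\|v_1\|_2^2=0$. By \eqref{v1}, $v_1=0$ as well.
\end{proof}

\section{Application to the Hang--Yang equation: proof of Theorem \ref{thm-HY}}

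Here $|p|=(2s+n)/(2s-n)>1$ and $\alpha\le|p|$. The function $f(t)=\ve t+t^{-\alpha}$ is positive on $(0,\infty)$, and
\[
-\alpha<\frac{tf'(t)}{f(t)}=\frac{\ve t-\alpha t^{-\alpha}}{\ve t+t^{-\alpha}}<1.
\]
Theorem \ref{thm-f}(1) therefore shows that $v$ is constant. \qed

\appendix

\section{The Obata--V\'etois inequality}\label{apd-obata}

The next lemma is Obata's argument \cite{Ob} for $s=1$ and that of V\'etois \cite{Vet} for $s=2$; see also \cite{Case,LW}.

\begin{lemma}\label{lem-obata}
Let $s\in\{1,2\}$ and $n>2s$. Let $u$ be smooth with $Pu>0$, and put $\psi=u^{1/a}$ and $g=\psi^2g_{\S^n}$. Then
\[
\int g\big(\nabla(u^{-p}Pu),\nabla\psi\big)\,d\mu_g\ge0.
\]
\end{lemma}

\begin{proof}
We work in the metric $g$. Let $A$ be its Schouten tensor, $S$ the trace of $A$, and $E=A-Sg/n$. Then $\dv E=\frac{n-1}n\nabla S$. Since $\psi^{-2}g$ is the round metric,
\[
\nabla^2\psi=-\psi A+\omega g,\qquad\omega=\frac{1+|\nabla\psi|^2}{2\psi},\qquad\nabla\omega=-A\nabla\psi.
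\]
If $s=1$, then $u^{-p}Pu$ is a positive multiple of $S$, and $\frac{n-1}n\int\nabla S\cdot\nabla\psi=\int\psi|E|^2\ge0$.

If $s=2$, then $u^{-p}Pu$ is a positive multiple of $Q=-\Delta S-2|E|^2+\frac{n^2-4}{2n}S^2$. We have $-\Delta\psi=\psi S-n\omega$, together with
\begin{gather*}
-\nabla\Delta\psi=\psi\nabla S+2S\nabla\psi+nE\nabla\psi,\\
\frac{n-1}n\int S\,\nabla S\cdot\nabla\psi=\int\big(\psi S|E|^2-E(\nabla S,\nabla\psi)\big).
\end{gather*}
Inserting these in $\int\nabla Q\cdot\nabla\psi=-\int Q\Delta\psi$ gives
\[
\int\nabla Q\cdot\nabla\psi=\int\Big(\psi|\nabla S|^2-\frac{3n-4}{n-1}E(\nabla S,\nabla\psi)+2n\omega|E|^2+\frac{n^2-2}{n-1}\psi S|E|^2\Big).
\]
The first three terms have a non-negative sum, because
\[
3|E||\nabla S||\nabla\psi|\le\psi|\nabla S|^2+\frac{9|\nabla\psi|^2}{4\psi}|E|^2.
\]

It remains to show that $S\ge0$. For this we return to the round metric. The kernel $k=|x-z|^{4-n}$ satisfies
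\[
-\Delta k+\frac{n(n-4)}4k=\frac2{n-4}\frac{|\nabla k|^2}k
\]
in the sense of distributions. Integrate against $c_{n,2}Pu(z)\,dz$ and use the Cauchy--Schwarz inequality. This gives $-\Delta u+\frac{n(n-4)}4u\ge\frac2{n-4}|\nabla u|^2/u$. Equivalently, $(-\Delta+\frac{n(n-2)}4)u^{(n-2)/(n-4)}\ge0$, which means that $S\ge0$.
\end{proof}

\section{The spectral estimate for the operator $T$}\label{apd-spec}

\begin{lemma}\label{lem-spec}
Assume \eqref{rest} and \eqref{param}, and let $T=(1-\delta)\Lambda+P'-1$. There are absolute constants $c,C_1>0$ such that, if $n\delta\ge C_1$, then
\[
\langle\nabla w,T\nabla w\rangle\le\sum_{l\ge2}(\Lambda(l)-1-c\delta)\|\nabla w_l\|_2^2
\]
for every smooth $w=\sum_{l\ge2}w_l$, where $w_l$ has degree $l$.
\end{lemma}

\begin{proof}
Let $H$ be a homogeneous harmonic polynomial of degree $l$, with Euclidean gradient $\partial H$. On $\S^n$ we have $\nabla H=\partial H-lHx$ and $\|\partial H\|_2^2=l(2l+n-1)\|H\|_2^2$. The components of $\partial H$ are spherical harmonics of degree $l-1$, and those of $Hx-\partial H/(2l+n-1)$ have degree $l+1$. Hence any operator $R$ with eigenvalues $R(l)$ satisfies
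\[
\langle\nabla H,R\nabla H\rangle=\widehat R(l)\|\nabla H\|_2^2,\qquad\widehat R(l)=\frac{(l+n-1)R(l-1)+lR(l+1)}{2l+n-1}.
\]
By rotation invariance, harmonics of different degrees are orthogonal for this form. So we must show that
\begin{equation}\label{goal}
\Lambda(l)-(1-\delta)\widehat\Lambda(l)-\widehat{P'}(l)\ge c\delta\quad\text{for }l\ge2.
\end{equation}
Put $B(l)=(b)_{l-1}/(a+2)_{l-1}$, and define $B'(l)$ in the same way from $a',b'$. From $P(l+1)/P(l)=(b+l)/(a+l)$ we compute
\begin{gather*}
\widehat P(l)=P(l)\Big(1-\frac{2sa}{(a+l)(b+l-1)}\Big)=\frac{l(l+n-1)+a(a-1)}{a(a+1)}B(l),\\
\Lambda(l)-\widehat\Lambda(l)=\frac a{a+1}B(l).
\end{gather*}
The same formulas hold for the order $s'$.

\smallskip\noindent\textbf{The case $\rho\ge30$.} Here $\delta=1$ and $p'\le5$. Also $r:=b/(a+1)\ge31n/(n+32)\ge25$ if $C_1$ is large. By \eqref{Lambda}, we have $\Lambda(l)-1\ge r$. Comparing the terms of \eqref{Lambda} factor by factor gives $\Lambda'(l)-1\le\frac5r(\Lambda(l)-1)$. Thus
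\[
\widehat{P'}(l)\le P'(l)\le5+4(\Lambda'(l)-1)\le\frac{25}r(\Lambda(l)-1)\le\Lambda(l)-1,
\]
which proves \eqref{goal}.

\smallskip\noindent\textbf{The case $\rho<30$.} Since $\rho e^{1/\rho}\ge e$, we have
\[
\frac{2m_0}{1+m_0}\le\frac{2\rho^2}{e^2+\rho^2}\le\frac{3\rho^2}{4(\rho+2)}.
\]
Together with $2\eta\le\rho-\rho^2/(\rho+2)$, this gives $2\gamma\le\rho-\rho^2/128+2\delta\le\rho-2\delta$. Hence
\[
k:=b-b'=\frac{n(p-p')}{(p+1)(p'+1)}\ge\frac{n\delta}{512},\qquad a'>a\ge\frac n{32}.
\]
Consequently,
\[
\log\frac{B(l)}{B'(l)}\ge\sum_{j=0}^{l-2}\log\frac{b+j}{b'+j}\ge\sum_{j=0}^{l-2}\frac k{n+j}\ge\frac k2\log\Big(1+\frac ln\Big).
\]
Moreover, $(1+1/a)(1+l(l+n)/a^2)\le(1+l/n)^C$ for an absolute constant $C$. If $C_1$ is large, then $k/2-C\ge k/4\ge1$, and so
\[
\frac{\Lambda(l)-\widehat\Lambda(l)}{\widehat{P'}(l)}\ge\Big(1+\frac ln\Big)^{k/2-C}\ge1+\frac k{2n}\ge1+\frac\delta{1024}.
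\]
As $\widehat{P'}(l)\ge1$ and $\widehat\Lambda(l)\ge0$, this proves \eqref{goal}.
\end{proof}

\end{document}
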